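# Knockoffs with fewer than $2p$ observations: exact false discovery rate control at an unknown noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The knockoff filter of Barber and Candès controls the false discovery rate (FDR) in a Gaussian linear model with $n$ observations and $p$ variables when $n\ge 2p$. For $p<n<2p$ it pads the response with simulated noise, and the guarantee then requires the noise level to be known. This paper removes that requirement. We add a pruning step, based on closed-form likelihood ratios, that gives finite-sample control of the FDR and the directional FDR for every $n>p$, every design and every knockoff statistic. At $n=2p$ the step does nothing. In general it changes the output with probability $O\big(\log p\,\sqrt{1/(n-p)-1/p}\,\big)$. As a consequence, when $n\ge(1+c)p$, any property that the known-noise selection has with probability tending to one carries over to the new method. Lower bounds for arbitrary selection rules show that the sample-size conditions in these comparisons cannot be relaxed.

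## 1. Introduction

The coefficients and the noise level of a linear model are identifiable as soon as there are more observations than variables. The knockoff filter needs twice as many observations as variables, unless the noise level is supplied. This paper closes the gap, and determines when doing so costs discoveries.

### 1.1 The knockoff filter and the range $p<n<2p$

We observe
$$y=X\beta+z,\qquad z\sim\mathcal N(0,\sigma^2I_n),$$
where $X\in\mathbb R^{n\times p}$ is fixed and has rank $p$, and both $\beta$ and $\sigma>0$ are unknown. The FDR of a selected set $\hat S$ is the expectation of $\#\{j\in\hat S:\beta_j=0\}/(|\hat S|\vee1)$. The target level is $q\in(0,1)$.

Write $\Sigma=X^\top X$ and $\Theta=\Sigma^{-1}$, and fix $D=\operatorname{diag}\{s\}$ with $0\preceq D\preceq2\Sigma$. Barber and Candès [1] build a matrix $\tilde X$ with $\tilde X^\top\tilde X=\Sigma$ and $X^\top\tilde X=\Sigma-D$, and compute $Z=X^\top y$ and $\tilde Z=\tilde X^\top y$. A *knockoff statistic* is a vector $W=W(Z,\tilde Z)\in\mathbb R^p$ such that exchanging $Z_j$ with $\tilde Z_j$ negates $W_j$ and fixes the other entries. This combines the sufficiency and antisymmetry properties of [1]. Let $N^\pm(t)=\#\{j:\pm W_j\ge t\}$, and let $\mathcal W$ be the set of nonzero values of $|W_j|$. The filter selects $\{j:W_j\ge T\}$, where
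$$T=\min\Big\{t\in\mathcal W:\ \frac{\iota+N^-(t)}{N^+(t)\vee1}\le q\Big\},\qquad\min\varnothing=\infty.\tag{1.1}$$
Unless stated otherwise we take $\iota=1$, which is the knockoff+ method. The main theorem of [1] says that knockoff+ has FDR at most $q$.

The construction of $\tilde X$ uses $n\ge2p$. For smaller $n$, Section 2.1.2 of [1] appends $2p-n$ zero rows to $X$ and as many $\mathcal N(0,\hat\sigma^2)$ entries to $y$. This is exact if $\hat\sigma=\sigma$, and is offered as an approximation otherwise. The approximation can fail badly: Section 5.3 gives an example with $n-p\to\infty$ and limiting FDR at least $1/2$ for every $q$.

### 1.2 The pruned knockoff filter

Since [1] covers $n\geq2p$, we assume $p<n\le2p$. Set
$$\nu=n-p,\qquad\varepsilon=\sqrt{\frac1\nu-\frac1p},\qquad\hat\beta=\Theta Z,\qquad R=\|y-X\hat\beta\|^2.$$

*Step 1: Pad the data.* Draw $g\sim\mathcal N(0,I_{p-\nu})$ and form $y'$ in one of two ways.

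- *Student padding* ($\kappa=2$): $y'=\sqrt{R/\xi}\,g$, where $\xi\sim\chi^2_\nu$ is drawn independently. This needs no information about $\sigma$.
- *Gaussian padding* ($\kappa=1$): $y'=\tau g$, where $\tau>0$ is a fixed guess for $\sigma$, which may be wrong.

Append $y'$ to $y$ and zero rows to $X$, obtaining $\bar y\in\mathbb R^{2p}$ and $\bar X\in\mathbb R^{2p\times p}$. The padded residual sum of squares is $\bar R=R+\|y'\|^2$.

*Step 2: Run the knockoff filter.* Fix a $p\times p$ matrix $C$ with $C^\top C=2D-D\Theta D$. Let the columns of $\tilde U$ be a uniformly random orthonormal basis of the orthogonal complement of the columns of $\bar X$. Put
$$\tilde X=\bar X(I-\Theta D)+\tilde UC,\qquad\tilde Z=\tilde X^\top\bar y.$$
Compute any knockoff statistic $W$, and let $\hat S_0=\{j:W_j\ge T\}$ and $k_0=|\hat S_0|$.

*Step 3: Weigh the discoveries.* Define
$$d_j=Z_j-\tilde Z_j,\qquad\Delta_j=2d_j\hat\beta_j-d_j^2\Theta_{jj},\qquad\rho_j=\Big(1+\frac{\Delta_j}R\Big)_+,\qquad\bar\rho_j=1+\frac{\Delta_j}{\bar R}.$$
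Here $\Delta_j$ is the change in $\bar R$ when the $j$th column is replaced by its knockoff. Let
$$L_j=\rho_j^{\,\kappa\nu/2-1}\,\bar\rho_j^{\,1-\kappa p/2},\tag{1.2}$$
with $L_j=0$ if $\rho_j=0$. Each $j\in\hat S_0$ receives the weight
$$w_j=\min\Big\{1,\ \Big(1-\frac\varepsilon2\Big)L_j+\frac{\varepsilon qk_0}{4p}\,\rho_j^{\nu/4}\Big\}.\tag{1.3}$$

**Definition 1 (Pruned knockoff filter).** If $\hat S_0$ is empty, select nothing. Otherwise draw independent $U,U'\sim\mathrm{Unif}[0,1]$ and let $\hat S_1=\{j\in\hat S_0:U\le w_j\}$. Select $\hat S=\hat S_1$ if $U'\le|\hat S_1|/k_0$, and $\hat S=\varnothing$ otherwise.

When $n=2p$, all weights equal one and the method is knockoff+. Our first result extends both FDR theorems of [1] to the whole range. As in [2], we estimate the sign of $\beta_j$ by that of $d_j$ and count wrong signs as errors too. The errors are thus the $j\in\hat S$ with $\beta_jd_j\le0$.

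**Theorem 1.** *For either padding, every $X$, $s$ and $W$, and all $\beta$ and $\sigma$,*
$$\mathrm{FDR}\le\mathbb E\Big[\frac{\#\{j\in\hat S:\beta_jd_j\le0\}}{|\hat S|\vee1}\Big]\le q.$$
*If Step 2 uses $\iota=0$, the same bound holds with denominator $|\hat S|+q^{-1}$.*

The expectation is over the noise and the randomization. Validity alone could be obtained by pruning everything, so the second result bounds what is removed.

**Theorem 2.** *Use Student padding, or Gaussian padding with $\tau=\sigma$. There is an absolute constant $C_0$ such that, for every $X$, $s$, $W$, $\beta$ and $\sigma$,*
$$\mathbb P\{\hat S\ne\hat S_0\}\le C_0\,\varepsilon\log(ep/q).\tag{1.4}$$
*Moreover, for any $1\le k\le p$ and any set $\mathcal J\subseteq\{1,\dots,p\}$ determined before $U,U'$ are drawn,*
$$\mathbb E\Big[\mathbf 1\{|\mathcal J|\ge k\}\,\frac{|\mathcal J\cap(\hat S_0\setminus\hat S)|}{|\mathcal J|}\Big]\le C_0\,\varepsilon\log\frac{ep}{qk}.\tag{1.5}$$

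Taking $\mathcal J$ to be the support of $\beta$ bounds the loss of power. Taking $\mathcal J=\hat S_0$ bounds the fraction of discoveries lost. For fixed $q$, the bound vanishes once $\nu\gg\log^2(ep/k)$. If $k$ is proportional to $p$, it is enough that $\nu\to\infty$.

The natural benchmark is the *oracle* selection $\hat S_{\rm or}$, given by Steps 1 and 2 with Gaussian padding at $\tau=\sigma$. This is the known-noise filter of [1]. Theorems 1 and 2 say that a guess $\tau$ is always safe, and that a correct guess nearly reproduces the oracle. A comparison is also available with no guess.

**Corollary 1.** *Fix $q$, use Student padding, and let $p\to\infty$ with $\nu/\log^2p\to\infty$. Let $\mathcal E$ be a family of subsets of $\{1,\dots,p\}$, possibly depending on $\beta$. If $\mathbb P\{\hat S_{\rm or}\notin\mathcal E\}\le e^{-u}$ with $u\nu/p\to\infty$, then $\mathbb P\{\hat S\in\mathcal E\}\to1$. In particular, if $\liminf n/p>1$, then*
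$$\mathbb P\{\hat S_{\rm or}\in\mathcal E\}\to1\quad\Longrightarrow\quad\mathbb P\{\hat S\in\mathcal E\}\to1.\tag{1.6}$$

One would like to match the oracle for all $n>p$. The last result shows that no method can. Call a possibly randomized selection rule *valid* if it does not use $\sigma$ and has FDR at most $q$ at $\beta=0$ for every $\sigma$.

**Theorem 3.** *Fix $q$ and let $p\to\infty$ with $p\le n\le2p$. Take $X=\binom{I_p}{0}$ and $D=I_p$.*

*(a) Let $W$ be the Lasso entry statistic of [1], let $1\le k\le p/2$, and suppose $\nu=O(\log^2(ep/k))$. For any valid rules $\check S$ there are vectors $\beta$ without zero entries such that, at $\sigma=1$,*
$$\mathbb P\{|\hat S_{\rm or}|\ge k\}\to1,\qquad\limsup\mathbb P\{\check S\ne\varnothing\}<1.$$
*If $\nu=o(\log^2(ep/k))$, the $\limsup$ is at most $q$.*

*(b) Suppose $\nu=o(p)$. There is a knockoff statistic $W$ with the following property. For any valid rules $\check S$ there are $(\beta,\sigma)$, with no zero entries in $\beta$, such that $\mathbb P\{\hat S_{\rm or}\ne\varnothing\}\to1$ and $\limsup\mathbb P\{\check S\ne\varnothing\}\le q$.*

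Part (a) applies to rules tuned to the correct guess $\sigma=1$. Together with (1.5), it shows that $n-p\gg\log^2(ep/k)$ is necessary and sufficient for such a rule to keep almost all of the oracle's discoveries whenever there are at least $k$ of them. Part (b) shows that, without a guess, (1.6) holds for all statistics only if $n-p$ is of order $p$.

The idea behind the weights is as follows. After padding, a null variable and its knockoff are no longer exchangeable. However, the likelihood ratio for exchanging them does not involve $\sigma$, and it equals $L_j$. Keeping a discovery with probability at most $L_j$ therefore restores the balance between positive and negative null statistics. This ratio can be tiny for a very strong signal, and the second term of (1.3) protects such signals at a small cost in FDR budget. The variable $U'$ compensates for the smaller denominator of the false discovery proportion.

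### 1.3 Outline of the paper

- Section 2 computes the likelihood ratio and proves Theorem 1.
- Section 3 discusses earlier work, and explains why exact exchangeability is too restrictive in this range.
- Section 4 proves Theorem 2 and Corollary 1.
- Section 5 proves Theorem 3.
- Section 6 discusses what remains open.

## 2. Padded knockoffs and FDR control

### 2.1 The padded data

Let $\omega=\tilde U^\top\bar y$ and $V=\|y'\|^2$. Then $\|\omega\|^2=\bar R$. Since $\tilde U$ is uniformly random, $\theta=\omega/\|\omega\|$ is uniform on the unit sphere of $\mathbb R^p$ and independent of $\bar y$. Moreover,
$$\tilde Z=(I-D\Theta)Z+C^\top\omega.\tag{2.1}$$
Define
$$v=\binom{\Theta^{1/2}Z}{\omega},\qquad A=\binom{\Sigma^{1/2}}0,\qquad\tilde A=\binom{\Sigma^{1/2}(I-\Theta D)}{C}.$$
Then $Z=A^\top v$ and $\tilde Z=\tilde A^\top v$. Also $A^\top A=\tilde A^\top\tilde A=\Sigma$ and $A^\top\tilde A=\Sigma-D$.

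Let $Q_j$ be the reflection along $A_j-\tilde A_j$, or the identity if $s_j=0$. The vector $A_j-\tilde A_j$ is orthogonal to all other columns of $A$ and $\tilde A$, and $\|A_j\|=\|\tilde A_j\|$. Hence $v\mapsto Q_jv$ exchanges $Z_j$ with $\tilde Z_j$ and fixes the other entries. It also preserves $\|v\|^2=Z^\top\Theta Z+\bar R$. Since it subtracts $d_j$ from $Z_j$, it sends $\bar R$ to $\bar R+\Delta_j$.

### 2.2 Swapping results

The first lemma replaces the exchangeability lemmas of [1].

**Lemma 1 (Likelihood ratio of a swap).** *For every $j$ and every measurable $f\ge0$,*
$$\mathbb E\big[f(v)\,L_j\,e^{-\beta_jd_j/\sigma^2}\big]\le\mathbb E\big[f(Q_jv)\big].$$

*Proof.* Let $\pi(\cdot\mid r)$ be the conditional density of $V$ given $R=r$. If $n=2p$, take $\pi=1$ with respect to the point mass at zero.

The vector $\Theta^{1/2}Z\sim\mathcal N(\Sigma^{1/2}\beta,\sigma^2I)$ is independent of $(R,V,\omega)$, and $R\sim\sigma^2\chi^2_\nu$. A spherically symmetric vector in $\mathbb R^p$ whose squared norm has density $h$ has density proportional to $h(\|\omega\|^2)\|\omega\|^{2-p}$. So the joint density of $(v,V)$ is
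$$F(v,V)\propto\exp\Big(\frac{\beta^\top Z}{\sigma^2}-\frac{\|v\|^2-V}{2\sigma^2}\Big)\,R^{\nu/2-1}\,\bar R^{1-p/2}\,\pi(V\mid R)\,\mathbf 1\{R>0\},$$
where $\bar R=\|\omega\|^2$ and $R=\bar R-V$. Applying $Q_j$ with $V$ fixed adds $\Delta_j$ to both $R$ and $\bar R$. Therefore
$$\frac{F(Q_jv,V)}{F(v,V)}=e^{-\beta_jd_j/\sigma^2}\,\rho_j^{\nu/2-1}\,\bar\rho_j^{\,1-p/2}\,\frac{\pi(V\mid R+\Delta_j)}{\pi(V\mid R)}\tag{2.2}$$
if $\rho_j>0$, and the ratio is zero otherwise.

For Gaussian padding, $\pi$ does not depend on $r$. For Student padding with $\nu<p$, the ratio $V/R$ is a quotient of independent $\chi^2_{p-\nu}$ and $\chi^2_\nu$ variables, so
$$\pi(V\mid r)\propto V^{(p-\nu)/2-1}\,r^{\nu/2}\,(r+V)^{-p/2}.$$
In both cases (2.2) equals $e^{-\beta_jd_j/\sigma^2}L_j$. The left side of the lemma is thus at most $\int f(v)F(Q_jv,V)$. This equals the right side because $Q_j$ is an orthogonal involution. ∎

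The next lemma is the leave-one-out argument of Barber, Candès and Samworth [3], which we prove for completeness. Let $W^{(j)}$ be $W$ with its $j$th entry negated, and put
$$a_j(W)=\frac{\mathbf 1\{W_j\ge T\}}{1+N^-(T)},$$
where $T$ and $N^-$ are computed from the argument of $a_j$.

**Lemma 2 (Leave-one-out bound).** *For every $W\in\mathbb R^p$ and $\iota\in\{0,1\}$, we have $\sum_ja_j(W^{(j)})\le1$.*

*Proof.* Let $N^\pm$ be the counts for $W$. Suppose $a_j(W^{(j)})>0$. Then $W_j<0$ and the threshold of $W^{(j)}$ is at most $|W_j|$. For $t\le|W_j|$, the counts for $W^{(j)}$ are $N^+(t)+1$ and $N^-(t)-1$. Its threshold therefore equals
$$T^*=\min\{t\in\mathcal W:\ \iota+N^-(t)-1\le q(N^+(t)+1)\},$$
which does not depend on $j$. Thus $W_j\le-T^*$ and $a_j(W^{(j)})=1/N^-(T^*)$. There are at most $N^-(T^*)$ such indices. ∎

**Lemma 3 (Strong signals).** *For every $j$, we have $\mathbb E\big[\mathbf 1\{\beta_jd_j\le0\}\,\rho_j^{\nu/4}\big]\le2$.*

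*Proof.* If $\beta_jd_j\le0$, then
$$\Delta_j\le2d_j(\hat\beta_j-\beta_j)-d_j^2\Theta_{jj}\le(\hat\beta_j-\beta_j)^2/\Theta_{jj}.$$
The last quantity is distributed as $\sigma^2\chi^2_1$ and is independent of $R$. So the expectation is at most $\mathbb E(1+\chi_2^2/\chi^2_\nu)^{\nu/4}$, with independent chi-squares. This is the moment of order $-\nu/4$ of the $\mathrm{Beta}(\nu/2,1)$ law, which equals $2$. ∎

### 2.3 Proof of Theorem 1

Put $c=(1-\iota)/q$ and $\delta=\varepsilon/2$, and read $0/0$ as $0$. Let $\mathcal F$ be the $\sigma$-field generated by everything except $U$ and $U'$. Since $m\mapsto m/(m+c)$ is nondecreasing, for $j\in\hat S_0$ we have
$$\mathbb E\Big[\frac{\mathbf 1\{j\in\hat S\}}{|\hat S|+c}\,\Big|\,\mathcal F\Big]=\mathbb E\Big[\frac{\mathbf 1\{U\le w_j\}}{k_0}\cdot\frac{|\hat S_1|}{|\hat S_1|+c}\,\Big|\,\mathcal F\Big]\le\frac{w_j}{k_0+c}.$$
By (1.1), $1+N^-(T)\le q(k_0+c)$ whenever $k_0\geq1$. Hence (1.3) bounds the last display by $qE_j$, where
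$$E_j=(1-\delta)\,L_j\,a_j(W)+\frac\delta{2p}\,\rho_j^{\nu/4}.$$

On the event $\beta_jd_j\le0$ we have $e^{-\beta_jd_j/\sigma^2}\ge1$. Lemmas 1 and 2 therefore give
$$\sum_j\mathbb E\big[\mathbf 1\{\beta_jd_j\le0\}\,L_j\,a_j(W)\big]\le\mathbb E\sum_ja_j(W^{(j)})\le1.$$
Combining this with Lemma 3,
$$\sum_j\mathbb E\big[\mathbf 1\{\beta_jd_j\le0\}\,E_j\big]\le(1-\delta)+\delta=1.\tag{2.3}$$
Multiplying by $q$ proves both claims. ∎

**Remark 1.** The proof covers any padding for which $V$ has a conditional density $\pi(\cdot\mid R)$ given $y$, provided that $L_j$ is read off from (2.2). This includes the $\mathcal N(0,R/\nu)$ padding of [1].

**Remark 2.** By (2.3), the variables $pE_j$ are e-values in the relaxed sense of Ren and Barber [12]. They may be averaged over several paddings and passed to the e-BH procedure [15]. This also controls the FDR and does not use $U$ or $U'$.

## 3. Comparison with other approaches

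### 3.1 Exactly exchangeable knockoffs

Li and Fithian [10] observe that exact knockoffs exist whenever $n-p$ is at least the rank of $C$. This restricts the choice of $s$. The response-guided filter of Freestone, Tarr, Muller and Keich [7] has a finite-sample guarantee for $n>p+2$. It gives nontrivial knockoffs to at most $n-p-2$ variables, chosen using a noisy copy of the response. To our knowledge these are the closest earlier results. Theorem 1 instead allows every $s$, so all $p$ variables can have nontrivial knockoffs however small $n-p$ is.

One might hope that a nonlinear construction would retain exact exchangeability at no cost. The following shows that it cannot.

**Proposition 1.** *Let $X=\binom{I_p}0$, and generate $\tilde Z$ from $y$ by any randomized rule that does not use $\sigma$. Suppose that at $\beta=0$, for every $\sigma$, the law of $(Z,\tilde Z)$ is invariant under all swaps. Then $\sum_j(\tilde Z_j^2-Z_j^2)_+\le R$ almost surely.*

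*Proof.* At $\beta=0$ the statistic $\|y\|^2$ is complete and sufficient, so swap invariance holds conditionally on it. Since $\|Z\|^2\le\|y\|^2$, each of the $2^p$ swapped versions of $Z$ obeys the same bound almost surely. Hence $\sum_j\max(Z_j^2,\tilde Z_j^2)\le\|Z\|^2+R$. The laws of $y$ are mutually absolutely continuous, so this holds for every $\beta$. ∎

For oracle knockoffs with $D=I$ and $\beta=0$, the sum in Proposition 1 concentrates around $2p\sigma^2/\pi$, whereas $R$ has mean $\nu\sigma^2$. No exactly exchangeable construction can therefore resemble them when $\lim n/p<1+2/\pi$.

### 3.2 Robustness bounds, calibration and pruning

Barber, Candès and Samworth [3] bound the FDR of approximate model-X knockoffs through the likelihood ratio of a swap. Their ratio depends on an unknown distribution and yields an inflation bound. Our proof follows their argument. The new point is that the padding and the random rotation make the ratio computable, so that the inflation can be cancelled.

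The parameter $\sigma$ drops out of (2.2) because a swap preserves $\|v\|^2-V=\|y\|^2$. Conditioning on this quantity also underlies the conditional calibration of Fithian and Lei [6]. Luo, Fithian and Lei [11] use calibration to improve fixed-X knockoffs when $n\ge2p$. Calibration could in principle be applied to a padded filter, at the cost of one conditional integral per variable, but we know of no analysis of the resulting power. The use of randomized pruning to restore FDR control is taken from [6, 9, 16].

### 3.3 Other methods

The Benjamini–Hochberg procedure can fail for correlated two-sided Gaussian tests [5]. Its modifications in [4, 6, 8] have finite-sample guarantees for $t$-tests with $n>p$, but they do not apply to a general knockoff statistic. The knockoff-assisted methods of Sarkar and Tang [14] treat $p<n<2p$ by the approximate padding of [1].

Roquain and Verzelen [13] ask when the oracle Benjamini–Hochberg procedure can be mimicked if the null distribution is unknown. Theorem 3 asks their question for knockoffs. Like them, we hide a change of noise level inside many nonzero effects.

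## 4. The cost of pruning

### 4.1 A bound on the weights

If $\nu=p$, Theorem 2 is trivial, so let $\nu<p$. Under both paddings of that theorem,
$$B=R/\bar R\sim\mathrm{Beta}\big(\nu/2,(p-\nu)/2\big).$$
Thus $pB/\nu$ has mean $1$ and variance at most $2\varepsilon^2$. Consequently
$$H=1+\varepsilon^{-1}\,|pB/\nu-1|\qquad\text{satisfies}\qquad\mathbb EH^2\le6.$$
Let $\gamma_j=\sqrt p\,\langle C_j,\theta\rangle/\|C_j\|$, where $C_j$ is the $j$th column of $C$. If $C_j=0$, use any unit vector in its place.

**Lemma 4.** *For every $j\in\hat S_0$,*
$$1-w_j\le\varepsilon H\Big(80\log\frac{320Hp}{qk_0}+20\gamma_j^2\Big).$$

*Proof.* Put $b=\nu\Delta_j/R$. If $b>-\nu$, then $\log L_j=\ell(b/\nu)$, where
$$\ell(x)=(\kappa\nu/2-1)\log(1+x)-(\kappa p/2-1)\log(1+Bx).$$
Differentiating,
$$\ell'(x)=\frac{\frac\kappa2(\nu-pB)-(1-B)-\frac\kappa2B(p-\nu)x}{(1+x)(1+Bx)}.$$
Using $1-\nu/p=\nu\varepsilon^2$ and $\varepsilon\le1$, we obtain
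$$|\nu-pB|\le\nu\varepsilon H,\qquad1-B\le\nu\varepsilon H,\qquad B(p-\nu)\le\nu^2\varepsilon^2H.$$
For $x\ge-1/2$ the denominator of $\ell'$ is at least $1/4$. Hence
$$|\log L_j|\le8H\varepsilon|b|+2H\varepsilon^2b^2\qquad\text{if }b\ge-\nu/2.$$

Let $b_*=\min\{|b|,1/(10\varepsilon)\}$. Since $\nu^2\varepsilon^2=\nu(p-\nu)/p\ge1/2$, we have $b_*\le\nu/2$. We claim that
$$1-L_j\le10H\varepsilon b_*.\tag{4.1}$$
If $b_*=|b|$, this follows from the bound on $|\log L_j|$. Otherwise the right side is at least one.

*Case $b\ge0$.* Here $\rho_j^{\nu/4}\ge(1+b_*/\nu)^{\nu/4}\ge e^{b_*/8}$. By (1.3) and (4.1),
$$1-w_j\le\varepsilon\Big(\frac12+10Hb_*-\frac{qk_0}{4p}\,e^{b_*/8}\Big)_+.$$
For $\lambda,\mu>0$, the maximum over $x$ of $\lambda x-\mu e^{x/8}$ is $8\lambda(\log(8\lambda/\mu)-1)$. Taking $\lambda=10H$ and $\mu=qk_0/(4p)$ gives the lemma.

*Case $b<0$.* If $pB/\nu<1/2$, then $\varepsilon H>1/2$ and the lemma is trivial. So assume $pB/\nu\ge1/2$. Put $u=\hat\beta_j/\Theta_{jj}^{1/2}$ and $\alpha=1-s_j\Theta_{jj}$, and note that $\Theta_{jj}\|C_j\|^2=1-\alpha^2$. By (2.1), $d_j=s_j\hat\beta_j-C_j^\top\omega$. Therefore
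$$\Delta_j=u^2-\big(u-\Theta_{jj}^{1/2}d_j\big)^2=u^2-\Big(\alpha u+\sqrt{1-\alpha^2}\,\sqrt{\bar R/p}\;\gamma_j\Big)^2\ge-\frac{\bar R\gamma_j^2}p,$$
where the last step is the Cauchy–Schwarz inequality. Thus $|b|\le\nu\gamma_j^2/(pB)\le2\gamma_j^2$. Now (1.3) and (4.1) give $1-w_j\le\varepsilon/2+20H\varepsilon\gamma_j^2$, which suffices. ∎

### 4.2 Proof of Theorem 2

Let $M=p^{-1}\sum_je^{\gamma_j^2/4}\ge1$. Each $\gamma_j^2$ has the law of $\mathbb E[G_1^2\mid G/\|G\|]$ for $G\sim\mathcal N(0,I_p)$. Jensen's inequality therefore gives $\mathbb EM\le\mathbb Ee^{G_1^2/4}=\sqrt2$.

For any set $J$ of size $m\geq1$, Jensen's inequality also gives $m^{-1}\sum_{j\in J}\gamma_j^2\le4\log(pM/m)$. If $J\subseteq\hat S_0$, then $m\le k_0$, and Lemma 4 yields
$$\frac1m\sum_{j\in J}(1-w_j)\le\varphi(m):=160\,\varepsilon H\log\frac{\Lambda p}{qm},\qquad\Lambda=\sqrt{320HM}.\tag{4.2}$$
On $(0,p]$ the function $\varphi(m)$ decreases, and $m\varphi(m)$ increases because $\Lambda\ge e$.

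We have $\log\Lambda\le3+H/2+\sqrt M$. The bounds on $\mathbb EH^2$ and $\mathbb EM$ then show that $\mathbb E[H\log\Lambda]$ is at most an absolute constant. So, for an absolute constant $C_0$,
$$2\,\mathbb E\varphi(k)\le C_0\,\varepsilon\log\frac{ep}{qk}.\tag{4.3}$$

If $U\le\min_jw_j$, then $\hat S=\hat S_0$. Hence $\mathbb P\{\hat S\ne\hat S_0\mid\mathcal F\}\le\varphi(1)$, which proves (1.4).

For (1.5), let $J=\mathcal J\cap\hat S_0$ have size $m\ge1$. Given $\mathcal F$, the draw of $U'$ discards $\hat S_1$ with probability
$$k_0^{-1}\sum_{j\in\hat S_0}(1-w_j)\le\varphi(k_0)\le\varphi(m).$$
Adding the losses due to $U$, we get on the event $\{|\mathcal J|\ge k\}$
$$\mathbb E\big[\,|J\setminus\hat S|\,\big|\,\mathcal F\big]\le2m\varphi(m)\le2|\mathcal J|\,\varphi(|\mathcal J|)\le2|\mathcal J|\,\varphi(k).$$
Now apply (4.3). ∎

### 4.3 Proof of Corollary 1

By (1.4) it suffices to treat $\hat S_0$, and we may assume $\nu<p$. This set is a function of the independent variables $Z$, $\theta$ and $Y=\bar R/\sigma^2$. Only the law of $Y$ depends on the padding.

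For the oracle, $Y\sim\chi^2_p$. By Stirling's formula and the inequality $\log(1+x)\ge x-x^2$, its density at $p(1+x)$ is at least $c_1p^{-1/2}e^{-px^2/2}$ for $|x|\le1/2$.

For Student padding, $Y=R/(\sigma^2B)$, where $B\le1$ is independent of $R$. Its density is therefore at most the maximum of the $\chi^2_\nu$ density, which is at most $c_2\nu^{-1/2}$. Also $Y/p=1+O_P(\nu^{-1/2})$.

Comparing the two densities, for fixed $K$ and large $p$,
$$\mathbb P\{\hat S_0\notin\mathcal E\}\le\mathbb P\Big\{\Big|\frac Yp-1\Big|>\frac K{\sqrt\nu}\Big\}+\frac{c_2}{c_1}\sqrt{\frac p\nu}\,\exp\Big(\frac{K^2p}{2\nu}-u\Big).$$
The last term tends to zero because $u\nu/p\to\infty$. Letting $K\to\infty$ completes the proof. ∎

## 5. Limits for arbitrary selection rules

In the setting of Theorem 3, $Z$ consists of the first $p$ entries of $y$. The other $\nu$ entries are pure noise, and the oracle has $\tilde Z\sim\mathcal N(0,\sigma^2I_p)$, independent of $Z$. A valid rule satisfies $\mathbb P\{\check S\neq\varnothing\}\le q$ at $\beta=0$.

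We prove both parts with parameters drawn from a prior, which is enough. Indeed, suppose the oracle's average failure probability is at most $f$, where $0<f\to0$. The parameters at which it fails with probability at most $\sqrt f$ have prior mass at least $1-\sqrt f$. Among them there is one, with no zero entries in $\beta$, at which $\mathbb P\{\check S\ne\varnothing\}$ is at most its prior average plus $o(1)$.

### 5.1 Proof of Theorem 3(a)

The Lasso statistic is $W_j=(|Z_j|\vee|\tilde Z_j|)\operatorname{sign}(|Z_j|-|\tilde Z_j|)$. Let $\lambda=\log(ep/k)$ and $\eta=K/\lambda$, where $K$ depends only on $q$ and is chosen below. Take $\sigma=1$ and $\beta\sim\mathcal N(0,\eta I_p)$, so that $Z\sim\mathcal N(0,(1+\eta)I_p)$.

Write $\Psi(x)=\mathbb P\{|\mathcal N(0,1)|\ge x\}$. Define $\alpha$, $x$ and $t$ by
$$\alpha=\frac{3(k\vee\sqrt p)}{2p}=\Psi(x),\qquad t=x\sqrt{1+\eta}.$$
For $p\ge4$ we have $\alpha\le3/4$ and $\log(e/\alpha)\ge\lambda/2$. Hence $x^2\ge c_3\lambda$ for an absolute constant $c_3>0$. Since $\Psi(x)e^{x^2/2}$ is decreasing, a large enough $K$ gives
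$$\Psi(t)\le\alpha e^{-\eta x^2/2}\le\alpha e^{-Kc_3/2}\le q\alpha/8.$$

Because $p\alpha\to\infty$, Chebyshev's inequality shows that, with probability tending to one,
$$\#\{j:|Z_j|\ge t\}\ge0.95\,p\alpha,\qquad\#\{j:|\tilde Z_j|\ge t\}\le qp\alpha/5.\tag{5.1}$$
Then $N^-(t)\le qp\alpha/5$ and $N^+(t)\ge3p\alpha/4\ge k$. For large $p$ the ratio in (1.1) at $t$ is below $q$, so $|\hat S_{\rm or}|\ge k$.

Let $P_1$ be the marginal law of $y$ under this prior. Let $P_0$ be its law at $\beta=0$ and $\sigma^2=1+\eta$. The two differ only in the last $\nu$ coordinates, so
$$\mathrm{KL}(P_0\,\|\,P_1)=\tfrac\nu2\big(\eta-\log(1+\eta)\big)\le\nu\eta^2/4.$$
Validity gives $P_0\{\check S=\varnothing\}\ge1-q$. By the data processing inequality,
$$(1-q)\log\frac1{P_1\{\check S=\varnothing\}}\le\frac{\nu\eta^2}4+\log2.$$
If $\nu=O(\lambda^2)$, the right side is bounded, which proves the first claim. If $\nu=o(\lambda^2)$, Pinsker's inequality gives $P_1\{\check S\ne\varnothing\}\le q+o(1)$. ∎

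### 5.2 Proof of Theorem 3(b)

Let $K=\lceil1/q\rceil$, and choose integers $M\to\infty$ with $M^4(\nu+1)/p\to0$. Put $h=M/\sqrt p$ and $a=\sqrt{\log M/(2K)}$. Fix disjoint sets $J_1,\dots,J_M\subset\{1,\dots,p\}$ of size $K$. Draw $m$ uniformly from $\{1,\dots,M\}$ and set
$$\sigma^2=1-mh,\qquad\beta\sim\mathcal N(a\mathbf 1_{J_m},\,mh\,I_p).$$

Given $m$, we have $Z\sim\mathcal N(a\mathbf 1_{J_m},I_p)$. The swap-invariant quantity $(\|Z\|^2+\|\tilde Z\|^2)/p$ therefore equals $2-mh+O_P(p^{-1/2})$. Let $\hat m\in\{1,\dots,M\}$ make $2-\hat mh$ closest to it. Since $h\sqrt p\to\infty$, we have $\mathbb P\{\hat m=m\}\to1$.

Define the knockoff statistic $W_j=d_j\mathbf 1\{j\in J_{\hat m}\}$. As $a\to\infty$, its $K$ nonzero entries are all positive with probability tending to one. Since $1/K\le q$, the oracle then selects $J_m$.

It remains to show that the marginal law of $y$ approaches $\mathcal N(0,I_n)$ in total variation. Replacing the variance of the last $\nu$ coordinates by one changes this law by $O(Mh\sqrt\nu)=o(1)$. The marginal law of $Z$ has chi-square divergence $(e^{Ka^2}-1)/M\to0$ from $\mathcal N(0,I_p)$. Every valid rule therefore has $\mathbb P\{\check S\ne\varnothing\}\le q+o(1)$. ∎

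### 5.3 Padding without pruning

Take the design and statistic of Theorem 3(a), with $\beta=0$, $\sigma=1$, $\nu\to\infty$ and $\nu=o(\log^2p)$. Pad with $\mathcal N(0,\hat\sigma^2)$ entries, where $\hat\sigma^2=R/\nu$, and stop after Step 2. Then $\tilde Z=\hat\sigma(1+O_P(p^{-1/2}))\,G$, where $G\sim\mathcal N(0,I_p)$.

Choose $\eta$ as in Section 5.1 with $k=1$. Since $\eta\sqrt\nu\to0$, the event $\hat\sigma^2\le1/(1+2\eta)$ has probability tending to $1/2$. On this event, apart from a set of vanishing probability, $\sqrt{1+\eta}\,|\tilde Z_j|\le|G_j|$ for all $j$, because $\eta\sqrt p\to\infty$. Hence (5.1) holds for $\sqrt{1+\eta}\,(Z,\tilde Z)$, and the selection is nonempty. Thus $\liminf\mathrm{FDR}\ge1/2$, whatever the value of $q$.

In the other direction, Theorems 1 and 2 show that Student padding without pruning has FDR at most $q+C_0\varepsilon\log(ep/q)$.

## 6. Discussion

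The finite-sample guarantee of the knockoff filter extends to every $n>p$, with no knowledge of $\sigma$ and no restriction on the design or the statistic. Given $\hat\beta$ and the diagonal of $\Theta$, the additional work is $O(p)$ operations.

Our optimality claims concern the conditions under which the loss vanishes. We do not claim that the rate in Theorem 2 is the best possible. The constant produced by the proof is large, and we have not studied the method numerically. For a given data set, the weights show directly how much is likely to be pruned.

When $\log^2p\ll n-p\ll p$ and no guess is available, Theorem 2 compares the method with the Student-padded filter. Corollary 1 then transfers only those oracle guarantees whose failure probability is small enough. Theorem 3(b) shows that some such restriction is needed, but its statistic is designed to be sensitive to the noise level. It remains open whether the usual Lasso statistics match the oracle throughout this range for general designs.
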